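\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Slow $p$-harmonic approximation]{Slow $p$-harmonic approximation and the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-harmonic extensions $u_p$ of a Lipschitz function converge, as $p\to\infty$, to its infinity harmonic extension $u_\infty$. Bungert proposed that the error is $O(1/p)$, at least if the gradient of $u_\infty$ stays away from zero. We show that this is false in every dimension $n\ge2$. For each $\eta\in(0,1)$ we construct an infinity harmonic function $h$ in the unit ball, with $1\le\abs{Dh}\le2$, whose distance in $B_{1/2}$ from every $p$-harmonic function is at least $c(\log\log p)^{1-\eta}/p$. If the data may depend on $p$, the error can be as large as $c\log\log p/p$. For $n\ge6$, on convex domains depending on $p$, it can be as large as $c\sqrt{\log p}/p$.
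\end{abstract}

\maketitle

\section{Introduction}

The infinity Laplacian of a smooth function $u$ is
\[
\Delta_\infty u=D^2u\,Du\cdot Du.
\]
Aronsson \cite{A1} found this operator by letting $p\to\infty$ in the $p$-Laplacian $\Delta_pu=\diver(\abs{Du}^{p-2}Du)$, and the limit was justified in \cite{BDM} and \cite{J}. If $\Om\subset\R^n$ is a bounded domain and $f\colon\partial\Om\to\R$ is Lipschitz, then the solutions $u_p$ of
\begin{equation}\label{bvp}
\begin{cases}
\Delta_pu=0&\text{in $\Om$}\\
u=f&\text{on $\partial\Om$}
\end{cases}
\end{equation}
converge uniformly to the unique viscosity solution $u_\infty$ of $\Delta_\infty u=0$ with the same boundary values. The limit is the absolutely minimizing Lipschitz extension of $f$, and also the continuum value of tug-of-war \cite{PSSW}.

This paper concerns the speed of the convergence. Bungert \cite{Bu}, building on \cite{AS}, proved that the error is $O(p^{-1/4})$, and that it is $O(p^{-1/2})$ if $\abs{Du_\infty}$ is bounded away from zero. He observed that the fundamental solutions $\abs{x}^{(p-n)/(p-1)}$ converge to $\abs{x}$ at the rate $1/p$, and suggested the conjecture that
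\begin{equation}\label{conj}
\|u_p-u_\infty\|_{L^\infty(\Om)}=O(1/p)
\end{equation}
in general, at least when the gradient is bounded away from zero. Under that assumption \eqref{conj} does hold if $u_\infty\in C^2(\ol\Om)$, see Remark \ref{rem:smooth}. More recently, a rate for the torsion problem was obtained in \cite{BBM}, and convergence in $C^1_{\rm loc}$ was proved in the plane by Xu \cite{X}. To our knowledge, no example with an error larger than $C/p$ has been given.

Our main result is that \eqref{conj} is false in every dimension $n\ge2$. The failure is not caused by critical points, by a rough domain or by a boundary layer. For each $\eta\in(0,1)$ there is an infinity harmonic function $h\in C^1(B_1)$ with $1\le\abs{Dh}\le2$ such that, for all large $p$,
\[
\sup_{B_{1/2}}\abs{w-h}\ge c\,\frac{(\log\log p)^{1-\eta}}{p}
\]
for \emph{every} $p$-harmonic function $w$ in $B_{1/2}$, whatever its boundary values. If $h$ may depend on $p$, one can take $\eta=0$. See Theorem \ref{thm:main} below.

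One step of the construction draws on the patching principle of Barron and Jensen \cite{BJ} and Crandall, Gunnarsson and Wang \cite{CGW}, in the form used by Juutinen, Parviainen and Rossi \cite{JPR} to identify solutions of gradient constraint problems. One cuts a solution along a level of its slope. The part of small slope can be replaced by a solution of the eikonal equation, and the part of large slope is unaffected. Following this idea, we prescribe $h$ only where $\abs{Dh}>1$, and complete it with an eikonal patch. In addition, an increasing function of $\abs{Dh}$ is a subsolution of the linearized equation. This provides a barrier that separates the part of large slope from the rest, so that we never have to study $p$-harmonic functions on the patch.

Where $\abs{Dh}>1$, we use the hodograph transformation, which turns the planar infinity Laplace equation into the heat equation. This goes back to Aronsson \cite{A2,A3}; see \cite{Br,X} for recent developments. We superpose exponential solutions with widely separated frequencies and summable weights $a_j$. The error then turns out to be at least $1/p$ times a partial sum of the entropy $\sum a_j\log(1/a_j)$, see Theorem \ref{thm:entropy}, and this series may diverge.

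In higher dimensions a different mechanism gives a larger error. For $n\ge6$ we find an almost exact solution near a plane whose level sets twist rapidly and have large positive mean curvature. It yields the lower bound $c\sqrt{\log p}/p$ on thin convex domains, see Theorem \ref{thm:high}. All our results are lower bounds: they disprove \eqref{conj}, but do not determine the exact order of the error.

\tableofcontents

\section{Preliminaries}

\subsection{Comparison and the linearized operator}
A continuous function $h$ is \emph{infinity harmonic} if $\Delta_\infty\varphi(x)\ge0$ whenever $\varphi\in C^2$ touches $h$ from above at $x$, and $\Delta_\infty\varphi(x)\le0$ whenever $\varphi$ touches $h$ from below at $x$. A \emph{$p$-harmonic} function is a continuous weak solution of $\Delta_pu=0$. We use the comparison principles for these two equations in bounded open sets, see \cite{J} and \cite{L}.

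We always assume that $p>\max\{4,n\}$, and write
\[
\eps=\frac1{p-2},\qquad F_\eps[w]=\Delta_\infty w+\eps\abs{Dw}^2\Delta w.
\]
For $w\in C^2$ we have $\Delta_pw=(p-2)\abs{Dw}^{p-4}F_\eps[w]$. Hence $w$ is a subsolution of the $p$-Laplace equation if $F_\eps[w]\ge0$. The linearization of $\Delta_\infty$ at $h$, as in \cite{E,ES}, is
\[
\mathcal L_hV=D^2V\,Dh\cdot Dh+2D^2h\,Dh\cdot DV.
\]

\begin{lemma}\label{lem:obstruction}
Let $D\subset\R^n$ be open and bounded, and let $h,V\in C^2(D)\cap C(\ol D)$. Suppose that $\Delta_\infty h=0$ in $D$, that $V\le0$ on $\partial D$, and that for some $\Lambda\ge1$
\[
\abs{Dh}+|D^2h|+\abs{DV}+|D^2V|\le\Lambda,\qquad
\mathcal L_hV+\abs{Dh}^2\Delta h\ge\Lambda^{-1}
\]
in $D$. If $p\ge C(n)\Lambda^4$ and $w\in C(\ol D)$ is $p$-harmonic in $D$, then
\[
\sup_D\abs{w-h}\ge\frac1{2p}\sup_DV.
\]
\end{lemma}

\begin{proof}
The expression $F_\eps[h+\eps V]$ is a polynomial of degree at most four in $\eps$. Its constant term vanishes, its linear coefficient is $\mathcal L_hV+\abs{Dh}^2\Delta h$, and the others are bounded by $C(n)\Lambda^3$. Thus $F_\eps[h+\eps V]\ge0$ for the stated values of $p$. By comparison,
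\[
h+\eps V-w\le\max_{\partial D}(h-w)\quad\text{in $D$}.
\]
Hence $\eps V\le2\sup_D\abs{w-h}$, and $\eps\ge1/p$.
\end{proof}

\begin{remark}\label{rem:smooth}
{\rm If $h\in C^2(\ol\Om)$ is infinity harmonic, then $\mathcal L_h(h^2)=2\abs{Dh}^4$. If also $Dh\ne0$ in $\ol\Om$, the same expansion shows that $h+A\eps h^2$ is a subsolution and $h-A\eps h^2$ a supersolution of the $p$-Laplace equation, for a suitable constant $A$ and all large $p$. So \eqref{conj} holds for such solutions.}
\end{remark}

\subsection{Patching and streamlines}
In \cite{CGW} and \cite{JPR}, an infinity harmonic function is replaced on the set where its slope is less than $\sigma$ by a solution of $\abs{Du}=\sigma$. The result solves Jensen's equation $\min\{\Delta_\infty u,\abs{Du}-\sigma\}=0$, but in general it is only a subsolution of $\Delta_\infty u=0$. Our patch will be attached in a $C^1$ manner along a streamline, and the following elementary criterion will show that the outcome is a solution.

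\begin{lemma}\label{lem:streamline}
Let $h\in C^1(\Om)$. Suppose that each point of $\Om$ is an interior point of a $C^{1,1}$ curve $\gamma$, parametrized by arc length, such that $Dh(\gamma(s))=\sigma\gamma'(s)$ for a constant $\sigma>0$ depending on the curve. Then $h$ is infinity harmonic.
\end{lemma}

\begin{proof}
Let $\varphi\in C^2$ touch $h$ at $x=\gamma(0)$, so that $D\varphi(x)=\sigma\gamma'(0)$. Since
\[
\gamma'(0)\cdot\gamma'(s)=1-\tfrac12\abs{\gamma'(s)-\gamma'(0)}^2=1+O(s^2),
\]
Taylor's formula gives
\[
\varphi(\gamma(s))-\varphi(x)=\sigma s+\frac{s^2}{2\sigma^2}\Delta_\infty\varphi(x)+o(s^2).
\]
On the other hand, $h(\gamma(s))-h(x)=\sigma s$. Thus $\Delta_\infty\varphi(x)$ has the required sign.
\end{proof}

\section{Construction of solutions. A hodograph approach}\label{sec:construction}

In this section $n=2$. We fix
\[
\beta=10^{-5},\qquad r=10^{-2},\qquad k_j=j!,
\]
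and an integer $j_0$ with $\sum_{j\ge j_0}e^{-j/4}\le\beta/2$. In particular, $j_0>40$. A sequence $(a_j)_{j\ge j_0}$ is called \emph{admissible} if
\[
a_j\ge e^{-j/4}\quad\text{for all $j$}\qquad\text{and}\qquad b:=\sum_{j\ge j_0}a_j\le\beta.
\]
Given such a sequence, we set, for $t>0$ and $\theta\in\R$,
\begin{equation}\label{def:v}
y_j(t,\theta)=a_je^{k_j\theta-k_j^2t},\qquad v(t,\theta)=\theta+\sum_{j\ge j_0}y_j(t,\theta).
\end{equation}
Then $v$ is smooth, $v_\theta\ge1$, and
\begin{equation}\label{heat}
v_t+v_{\theta\theta}=0.
\end{equation}

\begin{theorem}\label{thm:construction}
For every admissible sequence there is an infinity harmonic function $h\in C^1(B_r)$ with $1\le\abs{Dh}\le2$ and the following property. The function $h$ is smooth in the set $\{\abs{Dh}>1\}$, and $h=v(t,\theta)$ there, where $Dh=e^t(\cos\theta,\sin\theta)$ and $\abs\theta<\pi/8$.
\end{theorem}

We first construct $h$ in the set of large slope, and then attach the patch.

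\subsection{The set of large slope}
Let $R=[0,\frac12]\times[-\frac14,\frac14]$. For $t>0$, let $\Theta(t,\cdot)$ be the inverse function of $v(t,\cdot)$. Then $0<\Theta_s\le1$. Since $v\ge\theta$ everywhere and $v\le\theta+\beta$ for $\theta\le0$,
\begin{equation}\label{Theta}
\min\{0,s-\beta\}\le\Theta(t,s)\le s.
\end{equation}
In particular, $\abs\Theta<\pi/8$ in $R$.

As $t\downarrow0$, the function $v(t,\theta)$ increases to a limit $v(0,\theta)$. This limit is smooth for $\theta<0$, continuous for $\theta\le0$, equal to $b$ at $\theta=0$, and infinite for $\theta>0$. Hence $\Theta(t,s)$ converges to a limit $\Theta(0,s)$, which is the inverse of $v(0,\cdot)$ for $s\le b$ and is zero for $s\ge b$. The convergence is uniform because the functions $\Theta(t,\cdot)$ are $1$-Lipschitz. Thus $\Theta$ is continuous in $R$. We write
\[
\tau=(\cos\Theta,\sin\Theta),\qquad\nu=(-\sin\Theta,\cos\Theta),
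\]
and evaluate the derivatives of $v$ at $(t,\Theta(t,s))$.

\begin{lemma}\label{lem:X}
There is a continuous injective map $X\colon R\to\R^2$, smooth for $t>0$, such that $X(0,b)=0$ and
\begin{equation}\label{X}
X_s=e^{-t}\tau,\qquad X_t=e^{-t}v_\theta\,\nu.
\end{equation}
Moreover,
\begin{enumerate}
\item $\gamma=X(0,\cdot)$ parametrizes by arc length the graph of a convex $C^{1,1}$ function $\psi$ on an interval $[\xi_-,\xi_+]\supset[-\frac15,\frac15]$. The function $\psi$ vanishes on $[0,\xi_+]$, and is smooth with $\psi''>0$ on $[\xi_-,0)$;
\item the set $B_r^+=\{x\in B_r\colon x_2>\psi(x_1)\}$ is contained in $X(\inter R)$;
\item $X\big((0,\beta]\times[-\beta,29\beta]\big)\subset B_r^+\cap B_{r/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{heat}, $\Theta_s=1/v_\theta$ and $\Theta_t=v_{\theta\theta}/v_\theta$. Therefore
\[
\partial_t(e^{-t}\tau)=e^{-t}\Big(\frac{v_{\theta\theta}}{v_\theta}\nu-\tau\Big)=\partial_s(e^{-t}v_\theta\nu),
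\]
and \eqref{X} has a smooth solution for $t>0$. On the line $s=-\beta$ we have $\Theta\le-\beta$, and so
\begin{equation}\label{side}
\abs{X_t(t,-\beta)}\le1+\sum_ja_jk_je^{-\beta k_j}\le2.
\end{equation}
The formula $X(t,s)=X(t,-\beta)+e^{-t}\int_{-\beta}^s\tau$ now extends $X$ continuously to $R$. We translate so that $X(0,b)=0$. Since $\gamma'=\tau(0,\cdot)$, assertion (1) follows from the description of $\Theta(0,\cdot)$.

Let $\mathcal C_i$ be the closed cone with axis $e_i$ and half-angle $\pi/8$. Integrating \eqref{X} first in $s$ and then in $t$, we can write
\[
X(t',s')-X(t,s)=\pm z_1\pm z_2,
\]
where $z_i\in\mathcal C_i$, $\abs{z_1}\ge\frac12\abs{s-s'}$ and $\abs{z_2}\ge\frac12\abs{t-t'}$. The angle between nonzero vectors of $\mathcal C_1$ and $\mathcal C_2$ lies in $[\pi/4,3\pi/4]$. Hence
\begin{equation}\label{inj}
\abs{X(t',s')-X(t,s)}\ge\tfrac13\max\{\abs{s-s'},\abs{t-t'}\}.
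\end{equation}
So $X$ is injective, and by \eqref{X} it is a diffeomorphism on $\inter R$.

For $t>0$, the vector $X(t,s)-\gamma(s)$ is a nonzero element of $\mathcal C_2$, while $\abs{\psi'}\le\tan(\pi/8)$. Thus $X(t,s)\in B_r^+$ whenever $t>0$ and $X(t,s)\in B_r$. By \eqref{inj}, the disk $B_r$ does not meet the images of the sides $t=\frac12$ and $s=\pm\frac14$. The convex set $B_r^+$ is therefore disjoint from $X(\partial R)$, and it contains $X(t,b)$ for small $t>0$. This proves (2).

Finally, \eqref{X} and \eqref{side} give $\abs{X(t,s)}\le30\beta+2\beta+2\beta<r/4$ on the rectangle in (3).
\end{proof}

\subsection{The patch}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
On and above the graph of $\psi$, define $h(X(t,s))=s$. By \eqref{X}, $h$ is smooth in $B_r^+$ and
\[
Dh=e^t\tau.
\]
Since $X^{-1}$ is continuous, both $h$ and $Dh$ are continuous up to the graph, and their values at $\gamma(s)$ are $s$ and $\gamma'(s)$.

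We fill the rest of $B_r$ with the forward tangent rays of $\gamma$. The tangent line at the end point $\gamma(-\frac14)$ passes below $B_r$. Indeed, by \eqref{Theta} and the monotonicity of $\Theta(0,\cdot)$, it lies below the origin at the distance
\[
\int_{-1/4}^b\sin\big(\Theta(0,s)-\Theta(0,-\tfrac14)\big)\,ds\ge\tfrac18\sin(\tfrac18-\beta)>r.
\]
Let $x\in B_r$ with $x_2\le\psi(x_1)$. The function
\[
\xi\mapsto\psi(\xi)+\psi'(\xi)(x_1-\xi),\qquad\xi_-\le\xi\le\min\{x_1,0\},
\]
is continuous, and its derivative $\psi''(\xi)(x_1-\xi)$ is positive in the interior of this interval. It is less than $x_2$ at the left end point and equals $\psi(x_1)$ at the right one. Hence it takes the value $x_2$ at exactly one point $\xi(x)$. This point depends continuously on $x$, and smoothly where $x_2<\psi(x_1)$. In other words,
\[
x=\gamma(\sigma)+\lambda\gamma'(\sigma)
\]
with uniquely determined $\sigma\le b$ and $\lambda\ge0$. We set $h(x)=\sigma+\lambda$.

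Below the graph we have $\lambda>0$ and $\sigma<b$. Differentiating in $\lambda$ and $\sigma$ gives $Dh\cdot\gamma'=1$ and $Dh\cdot(\gamma'+\lambda\gamma'')=1$, that is,
\[
Dh(x)=\gamma'(\sigma).
\]
At $x=\gamma(s)$ we have $(\sigma,\lambda)=(s,0)$ if $s\le b$, and $(\sigma,\lambda)=(b,s-b)$ if $s>b$. In both cases the values of $h$ and $Dh$ agree with those from above. Thus $h\in C^1(B_r)$, with $\abs{Dh}=1$ on and below the graph and $1<\abs{Dh}<e^{1/2}$ above it.

Every point of $B_r$ lies on one of the curves $X(t,\cdot)$, on $\gamma$, or on a tangent ray. Each of these is a $C^{1,1}$ streamline on which $\abs{Dh}$ is constant. By Lemma \ref{lem:streamline}, $h$ is infinity harmonic.
\end{proof}

\subsection{The linearized operator}
We use $(t,\theta)$ as coordinates in $B_r^+$. Inverting \eqref{X}, we get
\begin{equation}\label{grads}
Dh=e^t\tau,\qquad Dt=\frac{e^t}{v_\theta}\nu,\qquad D\theta=\frac{e^t}{v_\theta}\Big(\tau+\frac{v_{\theta\theta}}{v_\theta}\nu\Big).
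\end{equation}

\begin{lemma}\label{lem:lin}
For every smooth function $V=V(t,\theta)$,
\[
\mathcal L_hV+\abs{Dh}^2\Delta h=\frac{e^{4t}}{v_\theta^2}\big(V_t+V_{\theta\theta}+v_{\theta\theta}\big)\quad\text{in $B_r^+$}.
\]
\end{lemma}

\begin{proof}
By \eqref{grads}, $\Delta h=e^t(\tau\cdot Dt+\nu\cdot D\theta)=e^{2t}v_{\theta\theta}/v_\theta^2$. Next, write
\[
\mathcal L_hV=Dh\cdot D(Dh\cdot DV)+D^2h\,Dh\cdot DV.
\]
As a vector field, $Dh$ acts as $e^{2t}v_\theta^{-1}\partial_\theta$. So the first term equals
\[
\frac{e^{4t}}{v_\theta^2}\Big(V_{\theta\theta}-\frac{v_{\theta\theta}}{v_\theta}V_\theta\Big).
\]
Since $D^2h\,Dh=e^{2t}Dt$, the second term equals
\[
\frac{e^{4t}}{v_\theta^2}\Big(V_t+\frac{v_{\theta\theta}}{v_\theta}V_\theta\Big).
\]
Adding these proves the lemma.
\end{proof}

In particular, every increasing function of $t=\log\abs{Dh}$ is a subsolution of $\mathcal L_hV=0$. This resembles the patching principle.

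\section{Lower bounds in the interior}

Now let $n\ge2$. Denote by $\mathcal H$ the class of infinity harmonic functions $h\in C^1(B_1)$ with $1\le\abs{Dh}\le2$, and put
\[
d_p(h)=\inf\Big\{\sup_{B_{1/2}}\abs{w-h}\colon w\text{ is $p$-harmonic in }B_{1/2}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item For every $\eta\in(0,1)$ there are $h\in\mathcal H$ and $c>0$ such that
\[
d_p(h)\ge c\,\frac{(\log\log p)^{1-\eta}}p\qquad\text{for all large $p$}.
\]
\item There is $c>0$ such that for every large $p$ some $h\in\mathcal H$ satisfies
\[
d_p(h)\ge c\,\frac{\log\log p}p.
\]
\end{enumerate}
\end{theorem}

Both statements follow from one estimate for the functions of Section \ref{sec:construction}. We regard these as functions on $B_r\subset\R^n$ that do not depend on $x'=(x_3,\dots,x_n)$. They remain infinity harmonic by Lemma \ref{lem:streamline}.

\begin{theorem}\label{thm:entropy}
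There are an absolute constant $C_0$ and a constant $m=m(n)$ with the following property. Let $(a_j)$ be admissible, let $h$ be the function of Theorem \ref{thm:construction}, and for $N\ge j_0$ put
\[
H_N=\sum_{j=j_0}^Na_j\log\frac1{a_j}.
\]
If $p\ge(N!)^m$, then every $p$-harmonic function $w$ in $B_{r/2}$ satisfies
\[
\sup_{B_{r/2}}\abs{w-h}\ge\frac{H_N-2C_0}{4p}.
\]
\end{theorem}

\begin{proof}
Let $C_0=1+\sum_{k\ge1}e^{-\beta k/2}$ and write $H=H_N$. We may assume that $H\ge1$. Suppose first that $n=2$, and set
\[
t_*=\frac1{10k_N^2},\qquad t_0=\frac{t_*}{15},\qquad D=X\big((t_0,\beta)\times(-\beta,29\beta)\big).
\]
By Lemma \ref{lem:X}, $\ol D\subset B_r^+\cap B_{r/4}$. We will apply Lemma \ref{lem:obstruction} to
\[
V=W-\frac H{10\beta}(v+\beta)-3H\frac{t_0}t-C_0,\qquad\text{where}\quad W=-\sum_{j=j_0}^Ny_j\log y_j.
\]

We begin with the differential inequality. Each $y_j$ solves \eqref{heat}, and hence
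\[
(\partial_t+\partial_\theta^2)(y_j\log y_j)=\frac{(\partial_\theta y_j)^2}{y_j}=k_j^2y_j.
\]
Since $v_{\theta\theta}=\sum_jk_j^2y_j$, it follows that
\begin{equation}\label{strict}
V_t+V_{\theta\theta}+v_{\theta\theta}=\sum_{j>N}k_j^2y_j+3H\frac{t_0}{t^2}\ge t_0\quad\text{in $D$}.
\end{equation}

Next we show that
\begin{equation}\label{Wbound}
W\le3H+1\quad\text{in $\ol D$}.
\end{equation}
In $\ol D$ we have $\theta\le29\beta$ and
\begin{equation}\label{mass}
\sum_jy_j\le29\beta<1.
\end{equation}
Indeed, the sum equals $v-\theta\le29\beta$ if $\theta\ge0$, and it is at most $\beta$ if $\theta<0$. Fix a point of $\ol D$, and call an index $j$ \emph{active} if $k_j\theta-k_j^2t>1$. Suppose that $j<i<l$ and that $j$ and $l$ are active. Then $\theta>1/k_j$ and $\theta>k_lt\ge2k_it$, so that
\[
k_i\theta-k_i^2t\ge\frac{k_i\theta}2>\frac{k_i}{2k_j}\ge\frac i2.
\]
This gives $y_i>e^{-i/4+i/2}>1$, contrary to \eqref{mass}. Thus at most two indices are active, and they contribute at most $2/e$ to $W$. For the other indices, $y_j\le ea_j\le1/e$. Since $-y\log y$ increases on $(0,1/e)$, we get $-y_j\log y_j\le3a_j\log(1/a_j)$. This proves \eqref{Wbound}.

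We can now check that $V\le0$ on $\partial D$. On the sides $t=t_0$ and $v=29\beta$, one of the two middle terms of $V$ equals $-3H$ and the other is nonpositive. So \eqref{Wbound} gives $V\le1-C_0\le0$. On the side $v=-\beta$ we have $\theta\le-\beta$, and on the side $t=\beta$ we have $\theta-k_jt\le29\beta-k_j\beta\le-\beta$. In both cases $y_j\le e^{-\beta k_j}$. As $-y\log y\le\sqrt y$, we obtain $W\le C_0$, and again $V\le0$.

On the other hand, $V$ is large at the point $(t,\theta)=(t_*,0)$. There $0<v\le\beta$, so this point belongs to $D$. Moreover, $\frac9{10}a_j\le y_j\le a_j$ for $j\le N$. Hence
\begin{equation}\label{large}
V(t_*,0)\ge\frac9{10}H-\frac15H-\frac15H-C_0=\frac H2-C_0.
\end{equation}

It remains to bound the derivatives. If $k_j>2/t$, then $y_j\le e^{-k_j}$ in $D$. Together with \eqref{mass}, this gives
\[
\sum_jk_j^ly_j\le C(l)\,t_0^{-l}\quad\text{in $D$, for every $l\ge1$}.
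\]
So the derivatives of $v$ up to the third order are bounded by a fixed power of $k_N$. The same is true of $H\le N$, of $1/t_0$, and of the first and second derivatives of $W$ in $(t,\theta)$; for the latter, use $y_j(1+\abs{\log y_j})\le2$. In view of \eqref{grads} and $v_\theta\ge1$, the first and second derivatives of $h$ and $V$ with respect to $x$ are then bounded by a fixed power of $k_N$. By Lemma \ref{lem:lin} and \eqref{strict},
\[
\mathcal L_hV+\abs{Dh}^2\Delta h\ge t_0/v_\theta^2.
\]
Thus Lemma \ref{lem:obstruction} applies with $\Lambda=k_N^C$ for an absolute constant $C$, and \eqref{large} yields the claim.

If $n>2$, we use the domain $D\times\{\abs{x'}<r/4\}$, whose closure lies in $B_{r/2}$, and the function
\[
V-(3H+1)\frac{16\abs{x'}^2}{r^2}.
\]
It is nonpositive on the boundary by \eqref{Wbound}. The operator $\mathcal L_h$ annihilates functions of $x'$, so the rest of the argument is unchanged, with $C$ now depending on $n$.
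\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $h$ is given by Theorem \ref{thm:construction}, then $x\mapsto h(rx)/r$ belongs to $\mathcal H$, and the rescaling multiplies the error by $1/r>1$. For large $p$, let $N$ be the largest integer with $(N!)^m\le p$. Then $N\ge\sqrt{\log p}$, and so $\log N\ge\frac12\log\log p$.

For (1), take
\[
a_j=e^{-j/4}+\frac{c_\eta}{j(\log j)^{1+\eta}},
\]
with $c_\eta>0$ so small that the sequence is admissible. Since $a\log(1/a)$ increases on $(0,1/e)$,
\[
H_N\ge c_\eta\sum_{j=j_0}^N\frac1{j(\log j)^\eta}\ge c(\log N)^{1-\eta}
\]
for large $N$. For (2), take $a_j=e^{-j/4}+\beta/(2N)$ for $j\le N$ and $a_j=e^{-j/4}$ for $j>N$. This sequence is admissible, and $H_N\ge\frac\beta4\log N$ if $N\ge2j_0$. In both cases Theorem \ref{thm:entropy} completes the proof.
\end{proof}

\section{A larger error in higher dimensions}

\begin{theorem}\label{thm:high}
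Let $n\ge6$. There is $c>0$ such that for every large $p$ one can find a convex domain $\Om\subset\R^n$ of diameter at most $2$, and a function $U\in C^\infty(\ol\Om)$ with $\frac12\le\abs{DU}\le3$, for which the solutions with boundary values $U$ satisfy
\[
\|u_p-u_\infty\|_{L^\infty(\Om)}\ge c\,\frac{\sqrt{\log p}}p.
\]
\end{theorem}

The function $U$ will be the polar angle of $x\in\R^2$ plus a rapidly rotating quadratic form in the remaining variables. The infinity Laplace equation then reduces, up to terms of fourth order, to an algebraic equation for the form. We first solve this equation.

\subsection{Rotating quadratic forms}

\begin{lemma}\label{lem:matrix}
There are $c_0,C>0$ such that for every large $k$ one can find a symmetric $4\times4$ matrix $B$ and commuting skew-symmetric matrices $K,K'$ with
\begin{equation}\label{matrix}
[K',B]+[K,[K,B]]+2[K,B^2]+2B^3+2B=0
\end{equation}
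and
\[
\abs B+\abs K\le Ck,\qquad\abs{K'}\le Ck^2,\qquad\tr B\ge c_0k.
\]
\end{lemma}

\begin{proof}
Replace $(B,K,K')$ by $(kB,kK,k^2K')$ and put $\kappa=k^{-2}$. We have to find, for all small $\kappa>0$, uniformly bounded solutions of
\[
E:=[K',B]+[K,[K,B]]+2[K,B^2]+2B^3+2\kappa B=0
\]
with $\tr B\ge c_0$. Let
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\ \operatorname{Re}\zeta&\operatorname{Im}\zeta\end{pmatrix}.
\]
We look for a solution of the form
\[
K=\diag(\lambda J,\mu J),\qquad K'=\diag(\alpha J,\omega J),\qquad
B=\begin{pmatrix}P&\sqrt\sigma Z\\ \sqrt\sigma Z^T&Q\end{pmatrix},
\]
where $P=aI+S$, $Q=cI+T$, and $T$ is symmetric and trace free. The matrix $E$ is symmetric. Its blocks $E_{11}$, $E_{22}$ and $\sigma^{-1/2}E_{12}$ are polynomials in the parameters $(c,\kappa)$ and in the ten real unknowns
\[
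(\sigma,T),\qquad(a,\lambda,\alpha),\qquad(\zeta,\mu,\omega),
\]
and they give ten equations. We apply the implicit function theorem at a point with $c=\kappa=\sigma=0$ and $T=0$.

For $\sigma=\kappa=0$,
\[
E_{11}=2(a^3+3a)I+(2+6a^2-4\lambda^2)S+(2\alpha+8\lambda a)JS.
\]
This vanishes at $(a,\lambda,\alpha)=(0,1/\sqrt2,0)$, and its derivative with respect to these three variables is invertible there.

To treat the off-diagonal block, identify a real $2\times2$ matrix $Y$ with the vector $Ye_1+iYe_2\in\mathbb C^2$. Then $Z$ corresponds to $(1,\zeta)$, and $Y\mapsto-YJ$ corresponds to multiplication by $i$. For the values chosen so far, $\sigma^{-1/2}E_{12}$ corresponds to $M(1,\zeta)^T$, where
\[
\begin{split}
M&=i\omega+(\lambda J+i\mu)^2+2(\lambda J+i\mu)S+2\\
&=\begin{pmatrix}m_0+2i\mu&\sqrt2(1-i\mu)\\ \sqrt2(1+i\mu)&m_0-2i\mu\end{pmatrix},\qquad m_0=i\omega+\tfrac32-\mu^2.
\end{split}
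\]
The first row of the system $M(1,\zeta)^T=0$ determines $\zeta$, and the second then reduces to
\[
\det M=m_0^2+2\mu^2-2=0.
\]
This holds at $\mu=\sqrt{3/2}$, $\omega=1$. At that point $\partial_\omega\det M=-2$ and $\partial_\mu\det M=4\mu(1-i)$ are linearly independent over $\R$. Hence the derivative of this block with respect to $(\zeta,\mu,\omega)$ is invertible. We also find that $\abs\zeta^2=(1+\sqrt6)^2/5$, so that
\begin{equation}\label{negative}
\tr(Z^TSZ)=1-\abs\zeta^2<0.
\end{equation}

Finally, $E_{22}$ vanishes identically when $c=\sigma=0$ and $T=0$. Its derivative with respect to $(\sigma,T)$ at our point is the linear map
\[
(\sigma,T)\mapsto(2\omega J-4\mu^2)T+2\sigma\big(\mu[J,Z^TZ]+Z^TSZ\big).
\]
The first term is an invertible map of the trace free symmetric matrices. By \eqref{negative}, the coefficient of $\sigma$ has nonzero trace. So this derivative is invertible too.

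Since $E_{11}$ does not depend on $(\zeta,\mu,\omega)$ when $\sigma=0$, the full Jacobian is block triangular, and hence invertible. We obtain a solution that depends continuously on $(c,\kappa)$ near $(0,0)$.

It remains to check the signs. Taking the trace of $E_{22}=0$ gives
\[
-\sigma\tr\big(Z^TPZ+2QZ^TZ\big)=c\,\big(2c^2+3\tr T^2+2\kappa\big).
\]
By \eqref{negative}, for small $c,\kappa>0$ we have $\sigma>0$, so that $B$ is real. We also see that $\sigma=o(c)$ as $(c,\kappa)\to0$. The trace of $E_{11}=0$ gives $4a(a^2+3+\kappa)=O(\sigma)$, and so $a=o(c)$. Fixing a small $c=c_0>0$, we conclude that $\tr B=2(a+c_0)\ge c_0$ for all small $\kappa>0$.
\end{proof}

\subsection{The comparison argument}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Write the points of $\R^n$ as $(x,z)\in\R^2\times\R^{n-2}$, and set
\[
k=\sqrt{\log(1/\eps)},\qquad\rho=\eps^{1/3},\qquad\Om=\{\abs{x-e_1}<\tfrac12\}\times\{\abs z<\rho\}.
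\]
Below, $C$ is independent of $p$, and the terms $o(\cdot)$ are uniform in $\Om$ as $p\to\infty$. Note that $k^l\rho\to0$ for every $l$.

Let $\phi$ be the polar angle of $x$ and let $\ell=\log\abs x$. Extend the matrices of Lemma \ref{lem:matrix} by zeros to size $n-2$, and define
\[
\widetilde B=e^{\phi K-\ell K'}Be^{-\phi K+\ell K'},\qquad A=\abs x^{-2}\widetilde B,\qquad U=\phi+\tfrac12Az\cdot z.
\]
Then $\abs A\le Ck$ and $\abs{\partial_\phi A}\le Ck^2$, and all derivatives of $A$ up to the second order are bounded by $Ck^5$. Hence $DU=(D\phi,0)+o(1)$, where $\frac23\le\abs{D\phi}\le2$. Since $\phi$ is harmonic, we also have
\begin{equation}\label{U}
|D^2U|\le Ck,\qquad\Delta U=\abs x^{-2}\tr B+o(1)\ge\tfrac49c_0k+o(1).
\end{equation}

The function $e=\frac12\abs{DU}^2$ is given by
\[
e=\tfrac12\abs x^{-2}+\tfrac12\abs x^{-4}(\widetilde B_\phi+\widetilde B^2)z\cdot z+\tfrac18\abs{D_x(Az\cdot z)}^2.
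\]
Consequently,
\begin{equation}\label{e}
\abs{D_xe}\le C,\qquad\abs{D_ze}\le Ck^2\abs z.
\end{equation}
Now $\Delta_\infty U=DU\cdot De$ is an even polynomial in $z$, and its coefficients are bounded by a power of $k$. Its constant term is $\Delta_\infty\phi=0$. Its quadratic term is
\[
\tfrac12\abs x^{-6}\big(\widetilde B_{\phi\phi}+2(\widetilde B^2)_\phi+2\widetilde B^3-\widetilde B_\ell+2\widetilde B\big)z\cdot z,
\]
and this vanishes by \eqref{matrix}. Therefore
\begin{equation}\label{residual}
\Delta_\infty U=O(k^C\rho^4)=o(\eps).
\end{equation}

We first bound $u_\infty$ from above. Since $\abs U\le1$, the function $U+\eps(1-U^2)$ is at least $U$. By \eqref{residual}, its infinity Laplacian is
\[
(1-2\eps U)^2\big((1-2\eps U)\Delta_\infty U-2\eps\abs{DU}^4\big)<0.
\]
By comparison,
\begin{equation}\label{upper}
u_\infty\le U+\eps.
\end{equation}

To bound $u_p$ from below, let $\delta\in(0,1)$ be a constant to be chosen, and put $w=U+\chi$, where
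\[
\chi=\delta\eps\Big(k\big(\tfrac14-\abs{x-e_1}^2\big)-\frac1k\log\Big(1+\frac{k^2\abs z^2}\eps\Big)\Big).
\]
On $\abs z=\rho$, the logarithm is at least $\frac13\log(1/\eps)=k^2/3$. Hence $\chi\le0$ on all of $\partial\Om$. With $d=(\abs z^2+\eps/k^2)^{1/2}$, we have $D_xD_z\chi=0$ and
\[
\abs{D_x\chi}+|D_x^2\chi|\le C\delta\eps k,\qquad
\abs{D_z\chi}\le\frac{2\delta\eps}{kd},\qquad
|D_z^2\chi|\le\frac{C\delta\eps}{kd^2}.
\]
Since $\eps\le k^2d^2$, these bounds imply
\[
\abs{D\chi}^2\le C\delta^2\eps,\qquad\abs{\Delta\chi}\le C\delta k,\qquad\abs{D_xw}\le C,\qquad\abs{D_zw}\le Ckd.
\]
Now expand
\[
\Delta_\infty w=\Delta_\infty U+2De\cdot D\chi+D^2U\,D\chi\cdot D\chi+D^2\chi\,Dw\cdot Dw.
\]
By \eqref{U}, \eqref{e} and the bounds above, each of the last three terms is at most $C\delta\eps k$ in absolute value. Moreover, $\abs{Dw}^2\ge\frac13$ for large $p$. Using \eqref{U} and \eqref{residual}, we arrive at
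\[
F_\eps[w]\ge\eps k\big(\tfrac18c_0-C\delta\big)-o(\eps).
\]
This is positive if $\delta$ is fixed small enough and $p$ is large. Thus $u_p\ge U+\chi$ in $\Om$. Evaluating at $(x,z)=(e_1,0)$ and recalling \eqref{upper}, we get
\[
u_p(e_1,0)-u_\infty(e_1,0)\ge\eps\Big(\frac{\delta k}4-1\Big),
\]
which proves the theorem.
\end{proof}

\section{An application: the rate in the Dirichlet problem}

We return to \eqref{bvp}. A function $h\in\mathcal H$ is Lipschitz in $B_1$, so it has Lipschitz boundary values $f$. By Jensen's uniqueness theorem \cite{J}, the corresponding limit $u_\infty$ is $h$ itself. Applying Theorem \ref{thm:main} with $w=u_p$, we obtain the answer to Bungert's question.

\begin{corollary}
Let $n\ge2$, $\Om=B_1$ and $\eta\in(0,1)$. There is a Lipschitz function $f$ on $\partial\Om$ such that $u_\infty\in C^1(\Om)$, $1\le\abs{Du_\infty}\le2$, and
\[
\liminf_{p\to\infty}\frac{p\,\|u_p-u_\infty\|_{L^\infty(B_{1/2})}}{(\log\log p)^{1-\eta}}>0.
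\]
In particular, \eqref{conj} fails, even locally and for solutions whose gradient is bounded away from zero.
\end{corollary}

\begin{remark}
{\rm Let $\mathcal E_n(p)$ be the supremum of $\|u_p-u_\infty\|_{L^\infty(\Om)}$ over convex domains of diameter at most $2$ and $3$-Lipschitz boundary values. Theorems \ref{thm:main} and \ref{thm:high} show that, for large $p$,
\[
\mathcal E_n(p)\ge c\,\frac{\log\log p}p\quad\text{if $n\ge2$},\qquad
\mathcal E_n(p)\ge c\,\frac{\sqrt{\log p}}p\quad\text{if $n\ge6$}.
\]
We do not claim that either bound is sharp.}
\end{remark}

\end{document}
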